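\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Four links to a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Migliore and Nagel proved that a generically Gorenstein, arithmetically
Cohen-Macaulay subscheme of $\PP^n$ belongs to the Gorenstein liaison class
of a complete intersection once it is embedded in $\PP^{n+1}$. Their proof
relies on the theorem of Casanellas, Drozd and Hartshorne on arithmetically
Gorenstein schemes. We give a direct proof by writing down four links. It
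works over any field and needs little more than the basic proposition on
linkage and the depth lemma. A similar computation links every union of fat
points to a single point.
\end{abstract}

\maketitle

\section{Introduction}

Much of the work on Gorenstein liaison is driven by the question, posed in
\cite{KMMNP}, of whether every Cohen-Macaulay ideal of a polynomial ring is
{\em glicci}, that is, joined to a complete intersection by a finite chain of
Gorenstein links. Casanellas, Drozd and Hartshorne \cite[Theorem 7.1]{CDH}
showed that arithmetically Gorenstein schemes are glicci. Recently
Somasundaram \cite{So} extended their methods and settled, over infinite
fields, the cases of points, curves and monomial ideals. For schemes of
arbitrary dimension, Migliore and Nagel \cite[Theorems 1.1 and 2.3]{MN}
obtained a positive answer under a mild hypothesis, at the cost of one new
variable. The purpose of this note is to give an elementary proof of their
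theorem, which also bounds the number of links.

\begin{theorem}\label{thm-main}
Let $X \subset \PP^n$ be an arithmetically Cohen-Macaulay subscheme over any
field. Assume that $X$ is generically Gorenstein (for example, reduced), and
embed $\PP^n$ as a hyperplane in $\PP^{n+1}$. Then at most four Gorenstein
links in $\PP^{n+1}$ lead from $X$ to a complete intersection.
\end{theorem}

The proof in \cite{MN} links $X$ to an arithmetically Gorenstein scheme and
then quotes \cite[Theorem 7.1]{CDH}, where most of the work lies. That theorem
uses a Bertini theorem of Kleiman and Altman to place the scheme on a normal
complete intersection, and the Serre correspondence to attach a rank two sheaf
to it. It then applies a theory of $\mathcal N$-type resolutions under
Gorenstein liaison, built on Rao's correspondence. The algebraic treatment in
\cite{So} also goes through $\mathcal N$-type resolutions and Rao's theorem.

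We use none of these tools. Two links take $X$ to an almost complete
intersection, and two more take the latter to a complete intersection. Both
pairs of links come from the same triviality: if $\fd + pL = \fd + qL'$ for
ideals $\fd, L, L'$ and forms $p,q$, then
\[
(\fd : p) : L = (\fd : q) : L'.
\]
The first of the four links is the one found by Migliore and Nagel. The main
new step is Lemma \ref{lem-aci}, which takes the place of \cite{CDH}. Its
relation to earlier work is described in Remark \ref{rem-credit}.

Section \ref{sec-main} contains the whole proof of Theorem \ref{thm-main}. In
Section \ref{sec-points} we use the same device to shorten the proof of the
result on fat points in \cite{MN}.

\section{Generically Gorenstein schemes}\label{sec-main}

Let $S$ be a standard graded polynomial ring over a field $K$. All ideals are
homogeneous, and we suppress degree shifts. A proper ideal $I$ is called
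Cohen-Macaulay, Gorenstein or generically Gorenstein if $S/I$ is so. Two
{\em proper} ideals $I, I'$ are {\em linked} by a Gorenstein ideal
$G \subset I \cap I'$, written $I \sim I'$, if $G:I = I'$ and $G:I' = I$. We
identify ideals in a quotient of $S$ with their preimages, and we always
measure codimension in $S$.

From liaison theory we need only its starting point,
\cite[Proposition 1.3]{PS} (see also \cite[Theorems 3.3.7 and 3.3.10]{BH}).

\begin{itemize}
\item[(PS)] {\em Let $G \subsetneq I$ be ideals of the same codimension, with
$G$ Gorenstein and $I$ Cohen-Macaulay. Then $G:I$ is Cohen-Macaulay of that
codimension and is linked to $I$ by $G$. The canonical modules of $S/I$ and
$S/(G:I)$ are $(G:I)/G$ and $I/G$, respectively. In particular, if
$I = (G,p)$, then $G:p$ is Gorenstein.}
\end{itemize}

Forms will be chosen by the following version of prime avoidance.

\begin{itemize}
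\item[(A)] {\em Let $P_1,\dots,P_r$ be the minimal primes of a non-artinian
graded quotient of $S$, and let $M$ be a finitely generated graded module such
that each $M_{P_i}$ is cyclic. Then in every large degree $M$ has an element
that generates all the $M_{P_i}$.}
\end{itemize}

\noindent Indeed, take a homogeneous $m_i \in M$ generating $M_{P_i}$, a form
$s_i \notin P_i$ lying in all the other $P_j$, and a variable
$y_i \notin P_i$. By Nakayama's lemma $\sum y_i^{k_i} s_i m_i$ works, where
the exponents are chosen to give the desired degree.

The key observation concerns almost complete intersections.

\begin{lemma}\label{lem-aci}
Let $\fa$ be a complete intersection of codimension $c \ge 1$, and let $b$ be
a form of positive degree that is regular on $S/\fa$. Let $w \notin (\fa,b)$
be a form such that $L = (\fa,b,w)$ is Cohen-Macaulay of codimension $c+1$.
Then $L$ is linked in two steps to a complete intersection.
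\end{lemma}

\begin{proof}
Write $\fa = (\fc,a)$, where $a$ is the last element of a regular sequence
generating $\fa$, and work in $B = S/\fc$. Let $g$ be a high power of $a$. By
(A) there is a form $h$ of positive degree, regular modulo $a$, such that
\[
D = bh - gw
\]
is homogeneous. Since $D \equiv bh \pmod a$, the elements $a, D$ form a
regular sequence. Hence $\fd = (ag, D)$ is a complete intersection, and
$\fd : g = (a,D) = (a,bh)$. Put
\[
G = \fd : b .
\]
From $\fd \subset (g,bh)$ we get $G \subset (g,bh):b = (g,h)$. In particular,
$b \notin \fd$. The ideal $(\fd,b) = (b) + gL$ is Cohen-Macaulay of
codimension $c+1$, because $g$ is regular modulo $b$ and so the sequence
\[
0 \to B/L \xrightarrow{\ g\ } B/((b)+gL) \to B/(b,g) \to 0
\]
is exact. Thus $G$ is Gorenstein by (PS).

As $bh \equiv gw$ and $ag \equiv 0$ modulo $\fd$, we have
$\fd + b\,(g,h) = \fd + gL$. Therefore
\[
G : (g,h) = (\fd : g) : L = (a,bh) : L .
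\]
This ideal is proper since $w \notin (a,b)$. By (PS), it is linked to $L$ by
$(a,bh)$, and to the complete intersection $(g,h)$ by $G$.
\end{proof}

Next we pass from a hypersurface section to an almost complete intersection.

\begin{lemma}\label{lem-section}
Let $I$ be a Cohen-Macaulay, generically Gorenstein ideal of codimension
$c \ge 1$, and let $f$ be a form of positive degree that is regular on $S/I$.
Then $(I,f)$ is linked in two steps to an ideal $L$ as in Lemma \ref{lem-aci}.
\end{lemma}

\begin{proof}
Extend $f$ to a regular sequence by $c$ forms in $I$, and let $\fa$ be the
ideal these $c$ forms generate. Squaring one of them, we may assume
$\fa \ne I$. We work in $A = S/\fa$, and set $d = \dim A$ and
$\omega = 0 :_A I$. By (PS), $A/\omega$ is Cohen-Macaulay of dimension $d$,
and $\omega$ is the canonical module of $S/I$. So $\omega$ is cyclic at the
minimal primes of $I$, and it vanishes at the other minimal primes of $A$.

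By (A), some form $w \in \omega$ generates $\omega$ at all minimal primes of
$A$. Applying (A) to $wA : \omega$, we find an $A$-regular form $b$ with
$\deg b > \deg w$ and
\[
b\,\omega \subset wA \subset \omega .
\]
It follows that $0 : w = 0 : \omega = I$.

Let $e$ be either $b$ or $bf$. It is regular on $A$, hence on $A/\omega$. Thus
$\omega \cap (e,w) = e\omega + wA = wA$, which gives the exact sequence
\[
0 \to \omega/wA \to A/(e,w) \to A/(e,\omega) \to 0 .
\]
The right term has depth $d-1$. The left term has depth at least $d-1$,
because $\omega$ and $wA \cong S/I$ have depth $d$. So $(e,w)$ is
Cohen-Macaulay of codimension $c+1$. Also $w \notin eA$ for degree reasons.
For $e = b$ this says that $L = (b,w)$ satisfies the hypotheses of Lemma
\ref{lem-aci}. For $e = bf$ it shows, by (PS), that
\[
G = (bf) : w
\]
is Gorenstein.

We have $G \subset (I,f)$. Indeed, if $xw = bfy$, then $y \in \omega$, so
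$by = zw$ for some $z$, and $x - fz \in 0:w = I$. Finally, since $wI = 0$,
\[
G : (I,f) = (bf) : wf = (b) : w = (b) : L .
\]
This ideal is proper. By (PS), it is linked to $(I,f)$ by $G$, and to $L$ by
$(b)$.
\end{proof}

In the notation of the two proofs, and written in $S$, the resulting chain is
\[
(I,f) \ \sim\ (\fa,b):w \ \sim\ (\fa,b,w) \ \sim\ (\fa,bh):(b,w)
\ \sim\ (\fc,g,h),
\]
and the four linking ideals are
\[
(\fa,bf):w, \qquad (\fa,b), \qquad (\fa,bh), \qquad (\fc,\,ag,\,bh-gw):b .
\]

\begin{proof}[Proof of Theorem \ref{thm-main}]
We may assume $X \ne \PP^n$. Let $R$ and $S = R[t]$ be the coordinate rings of
$\PP^n$ and $\PP^{n+1}$, and let $I = I_X S$. The ring $S/I = (R/I_X)[t]$ is
Cohen-Macaulay and generically Gorenstein, and $t$ is regular on it. The ideal
of $X$ in $\PP^{n+1}$ is $(I,t)$, so the chain above applies with $f = t$. All
ideals involved are Cohen-Macaulay of dimension $\dim X + 1$. Hence they are
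the saturated ideals of nonempty subschemes of $\PP^{n+1}$.
\end{proof}

We also recover \cite[Theorem 7.1]{CDH}, over any field and including the
artinian case.

\begin{corollary}
Every Gorenstein ideal $J \subset S$ is linked to a complete intersection in
at most three steps.
\end{corollary}

\begin{proof}
In codimension at most one $J$ is principal. Otherwise, link $J$ by a complete
intersection $(\fa,b) \subsetneq J$. By (PS) the result has the form
$(\fa,b,w)$, and Lemma \ref{lem-aci} applies.
\end{proof}

\begin{remark}\label{rem-credit}
In Lemma \ref{lem-section}, the ideal $J = (b):w$ satisfies
$J/I \cong \omega$ and $G = I + fJ$. So the first link is that of
\cite[Lemma 2.1]{MN}, which rests there on \cite[Lemma 4.8]{KMMNP}. We have
rewritten it so that it follows from (PS).

In Lemma \ref{lem-aci}, the idea of working in codimension two on a complete
intersection is taken from \cite{CDH}. The ideal $G$ was found by making their
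rank two construction explicit for the syzygy module of $a,b,w$. The ideal
$(b)+gL$ is a standard basic double link. Producing new Gorenstein ideals by
linking through an almost complete intersection goes back at least to Kustin
and Miller \cite{KM}; see \cite{GN} for the graded case.
\end{remark}

\section{Fat points}\label{sec-points}

In this section $K$ is infinite. It is shown in \cite[Theorem 3.2]{MN}, by
means of configurations of lines, that a union of fat points in $\PP^3$ can be
linked to a reduced scheme. We instead lower the degree by one at a time. The
tool is the following lemma, which can be viewed as an ideal-theoretic
counterpart of \cite[Proposition 3.4]{CDH}.

\begin{lemma}\label{lem-step}
Let $I \subsetneq I' = (I,v)$ be Cohen-Macaulay ideals of codimension
$c \ge 2$, where $v$ is a form such that $J = I : v$ is Gorenstein. Then $I$
is linked to $I'$ in four steps.
\end{lemma}

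\begin{proof}
Let $\fm$ be the irrelevant ideal. Choose a complete intersection
$\fg \subset \fm I$ generated by $c$ forms of the same degree, and put
$I_1 = \fg : I$. Since $I$ and $I'$ are not principal, neither $I/\fg$ nor
$I'/\fg$ is cyclic. In particular, $I_1$ is not Gorenstein. The sequence
\[
0 \to S/J \xrightarrow{\ v\ } S/I \to S/I' \to 0
\]
consists of maximal Cohen-Macaulay modules over the Gorenstein ring $S/\fg$,
so its $S/\fg$-dual is exact. This gives $\fg : J = \fg + vI_1$. As
$(\fg:J)/\fg$ is cyclic by (PS), there is a form $w \in I_1$ with
\[
\fg : J = (\fg, vw).
\]
After a general linear change of generators, $\fg = (\fa,b)$, where $\fa$ is
generated by $c-1$ forms and $b, v, w$ are all regular on $A = S/\fa$. We work
in $A$.

The complete intersection $(w) \subsetneq I_1$ links $I_1$ to
$I_2 = (w):I_1$. Since $b \in I_1$, each element of $(bw):I_1$ is a multiple
of $w$, so $(bw):I_1 = w\,((b):I_1) = wI$. Exchanging the roles of $b$ and $w$
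gives $(bw):I_1 = bI_2$. Hence $bI_2 = wI$.

Put $G = (vw):b$. If $xb = vwy$, then $y \in (b):vw = J$, so $vy \in I$ and
$xb \in wI = bI_2$. Thus $G \subset I_2$. Since $(vw,b) = (b):J$ is
Cohen-Macaulay, $G$ is Gorenstein by (PS). Finally,
\[
G : I_2 = (vw) : bI_2 = (vw) : wI = (v) : I = (v) : I'.
\]
This ideal is proper because $I'/\fg$ is not cyclic. We conclude that
$I \sim I_1 \sim I_2 \sim (v):I' \sim I'$.
\end{proof}

That zero-dimensional schemes are glicci was first proved by Somasundaram
\cite{So}, using filtrations of maximal Cohen-Macaulay modules. For schemes
with rational support it follows quickly from the lemma.

\begin{theorem}
Let $Z \subset \PP^n$, $n \ge 2$, be a zero-dimensional subscheme supported at
$K$-rational points, for example a union of fat points. Then $Z$ is linked in
$\PP^n$ to one reduced point in $4(\deg Z - 1)$ steps.
\end{theorem}

\begin{proof}
Assume $\deg Z \ge 2$. Let $S$ be the coordinate ring of $\PP^n$, and let $P$
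be a point of $Z$, with ideal $\fp$. Dividing $\mathcal O_{Z,P}$ by a nonzero
socle element gives a subscheme $Z' \subset Z$ with
$\mathcal I_{Z'}/\mathcal I_Z \cong \mathcal O_P$. Then $I_{Z'}/I_Z$ is a
nonzero graded submodule of
$\bigoplus_{j \ge 0} H^0(\mathcal O_P(j)) \cong S/\fp$, a polynomial ring in
one variable. So it is cyclic with annihilator $\fp$. By Lemma \ref{lem-step},
$Z$ is linked to $Z'$ in four steps, and we finish by induction on the degree.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BH} W.~Bruns and J.~Herzog, {\em Cohen-Macaulay rings}, revised
edition, Cambridge University Press, 1998.

\bibitem{CDH} M.~Casanellas, E.~Drozd and R.~Hartshorne, {\em Gorenstein
liaison and ACM sheaves}, J. Reine Angew. Math. {\bf 584} (2005), 149--171.

\bibitem{GN} S.~G\"unt\"urk\"un and U.~Nagel, {\em Constructing homogeneous
Gorenstein ideals}, arXiv:1311.0327.

\bibitem{KMMNP} J.~Kleppe, J.~Migliore, R.~M.~Mir\'o-Roig, U.~Nagel and
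C.~Peterson, {\em Gorenstein liaison, complete intersection liaison invariants
and unobstructedness}, Mem. Amer. Math. Soc. {\bf 154} (2001), no.~732.

\bibitem{KM} A.~Kustin and M.~Miller, {\em Deformation and linkage of
Gorenstein algebras}, Trans. Amer. Math. Soc. {\bf 284} (1984), 501--534.

\bibitem{MN} J.~Migliore and U.~Nagel, {\em Glicci ideals}, Compos. Math.
{\bf 149} (2013), 1583--1591. Numbering as in arXiv:1208.6517.

\bibitem{PS} C.~Peskine and L.~Szpiro, {\em Liaison des vari\'et\'es
alg\'ebriques. I}, Invent. Math. {\bf 26} (1974), 271--302.

\bibitem{So} S.~Somasundaram, {\em Gorenstein linkage of ideals and doubly
layered filtrations of MCM modules}, arXiv:2611.21901.

\end{thebibliography}

\end{document}
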